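# Prime and primitive weighted Leavitt path algebras, and a dichotomy for their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat and Preusser classified the weighted Leavitt path algebras that are simple or are domains, and proved that those in a special class are prime and semiprimitive. We classify all prime and all primitive weighted Leavitt path algebras over a field, and prove that every one is semiprimitive. We also strengthen their simplicity theorem to a dichotomy: either the algebra is an ordinary Leavitt path algebra, or every unital algebra of countable dimension is a corner of one of its quotients. We prove corresponding results for arbitrary separated graphs.

## 1. Introduction

Let $K$ be a field. A *weighted graph* $(E,w)$ is a row-finite directed graph with a map $w:E^1\to\{1,2,\dots\}$. An edge $e$ is *weighted* if $w(e)>1$. For a non-sink $v$, let $w(v)$ be the largest weight of an edge with source $v$.

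The algebra $L=L_K(E,w)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e_i\in s(e)Lr(e)$, $e_i^*\in r(e)Ls(e)$ for $1\le i\le w(e)$. The relations at each non-sink $v$ are

$$\sum_{s(e)=v}e_ie_j^*=\delta_{ij}v\quad(i,j\le w(v)),\qquad \sum_i e_i^*f_i=\delta_{ef}\,r(e)\quad(s(e)=s(f)=v),\tag{1}$$

where $e_i=e_i^*=0$ for $i>w(e)$.

A *separated graph* $(E,C)$ is an arbitrary directed graph with a partition $C_v$ of each set $s^{-1}(v)$ into *colours*. The algebra $L=L_K(E,C)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e\in s(e)Lr(e)$, $e^*\in r(e)Ls(e)$. The relations are $e^*f=\delta_{ef}r(e)$ for $e,f$ in the same colour, and $v=\sum_{e\in X}ee^*$ for each finite $X\in C_v$.

### Previous results

- Hazrat and Preusser [HP] found a normal form for $L_K(E,w)$, proved that a simple $L_K(E,w)$ is an ordinary Leavitt path algebra, and classified the domains. They proved primeness and semiprimitivity for *LV-graphs*. These are the connected graphs with edges in which every edge is weighted and every non-sink emits at least two edges of maximal weight.
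- Sufficient conditions of this kind were extended to hypergraphs by Preusser [P2] and to bi-separated graphs by Mohan and Suhas [MS].
- Preusser [P1] proved that $L_K(E,w)$ is isomorphic to an ordinary Leavitt path algebra exactly when his Condition (LPA) holds. The ordinary graph is then explicit.
- Ara [A] realised $L_K(E,w)$ as a corner of a separated graph algebra when edges with the same source have equal weight. He also obtained results on ideals, whose description is an open problem in [P4, §12].
- Prime and primitive ordinary Leavitt path algebras are classified in [APS, ABR]. For finite bipartite separated graphs, Ara and Lolk [AL] treat simplicity, and treat primeness for the tame quotient algebras.

To my knowledge, neither $L_K(E,w)$ nor $L_K(E,C)$ had a general criterion for primeness or primitivity, and neither was known to be semiprimitive in general.

### New results

Call an algebra $L$ *universal* if every unital $K$-algebra of countable dimension is isomorphic to $\varepsilon(L/P)\varepsilon$ for some ideal $P$ and some idempotent $\varepsilon\in L/P$.

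A vertex set $U$ is *hereditary* if $s(e)\in U$ implies $r(e)\in U$. Then $E_U$ denotes the subgraph with vertices $U$ and edges $s^{-1}(U)$. Connectedness ignores orientation, and paths may be trivial.

For a weighted graph we use the following terms.

- An edge is *heavy* if it lies on a path whose first edge is weighted.
- A vertex is *critical* if it emits two distinct heavy edges or receives two distinct heavy edges.
- $W$ is the set of vertices reachable from the source of a weighted edge. This is the weight forest of [HP].
- $B$ is the set of vertices reachable from a critical vertex by moving forwards along arbitrary edges and backwards along heavy edges. Thus $B\subseteq W$.

**Theorem A.** *Let $(E,w)$ be a weighted graph and $L=L_K(E,w)$.*

1. *$L$ is semiprimitive.*
2. *If there is a critical vertex, then $L$ is universal. Otherwise Condition (LPA) holds, so $L$ is an ordinary Leavitt path algebra by [P1].*
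3. *If there is a critical vertex, the following are equivalent:*
   - *(a) $L$ is prime;*
   - *(b) $L$ is primitive;*
   - *(c) $B=W$, the graph $E_W$ is connected, and every vertex has a path to $W$.*

The case without critical vertices is covered by [P1] and [APS, ABR]. So Theorem A completes the classification of prime and of primitive weighted Leavitt path algebras. Section 7 extends the primeness classification to arbitrary unital coefficient rings.

Call a separated graph *reduced* if every one-element colour consists of a loop. Every separated graph can be contracted to a reduced one with a Morita equivalent algebra (Lemma 4.1). A *fork* is a vertex $v$ with $|C_v|\ge2$. Without forks, $L_K(E,C)$ is an ordinary Leavitt path algebra. Let $D$ be the separated graph in which one vertex emits two colours of two edges each, ending at four distinct sinks.

**Theorem B.** *Let $(E,C)$ be any separated graph and $L=L_K(E,C)$.*

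1. *$L$ is semiprimitive.*
2. *If the annihilator of an ideal is nonzero, it contains a vertex. The algebra $L$ is prime if and only if $uLv\neq0$ for all vertices $u,v$.*
3. *Suppose $(E,C)$ is reduced and has a fork. Let $H$ be the set of vertices reachable from a fork.*
   - *(a) $L$ is prime if and only if $E_H$ is connected and every vertex has a path to $H$.*
   - *(b) $L$ is primitive if and only if it is prime and $E_H\not\cong D$.*
   - *(c) $L$ is not simple. It is universal if some component of $E_H$ is not isomorphic to $D$.*

The proofs rest on two observations. Certain normal words generate left ideals of corners that are free algebras (Section 3). And every weighted Leavitt path algebra is a full corner of a separated graph algebra (Section 5).

## 2. Preliminaries

### Normal forms

The generators $e_i$ (or $e$) are *real letters*, and their stars are *ghost letters*, which run in the opposite direction. A *word* is a vertex or a composable string of letters. A word is *normal* if it has no *forbidden* subword, where the forbidden words are as follows.

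- **Weighted case.** Choose a *special* edge of weight $w(v)$ at each non-sink $v$. Forbid $e_ie_j^*$ for $e$ special, and $e_1^*f_1$ for $s(e)=s(f)$.
- **Separated case.** Choose a *special* edge in each finite colour. Forbid $ee^*$ for $e$ special, and $e^*f$ for $e,f$ in the same colour.

For every choice of special edges, the normal words form a basis ([HP, Theorem 16] and [AG, Corollary 2.8]). In particular, $uLv\ne0$ means that some normal word runs from $u$ to $v$. The involution $*$ preserves normality, and it makes left and right primitivity equivalent.

### Ring theory

We use the following known facts.

- For a nonzero idempotent $x\in A$, the corner $xAx$ inherits primeness, primitivity and simplicity, and $J(xAx)=J(A)\cap xAx$. Every simple $xAx$-module has the form $xM$ for a simple $A$-module $M$.
- If a vertex set $U$ generates $L$ as an ideal, the *full corner* $ULU=\sum_{u,v\in U}uLv$ is Morita equivalent to $L$. Primeness, primitivity, semiprimitivity and the ideal lattice are Morita invariant.
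- If every cycle of an ordinary graph $G$ has an exit, then every nonzero ideal of $L_K(G)$ contains a vertex [AAS, §2.2].
- Free algebras and free group algebras over $K$ of any rank at least $2$ are primitive [F, Li].

An algebra is universal if one of its quotients or corners is. For corners, this holds because an ideal $P$ of $ULU$ satisfies $LPL\cap ULU=P$.

In a semiprime ring, the left and right annihilators of an ideal $I$ coincide. We denote them by $I^\perp$.

**Lemma 2.1.** *Let $A$ be semiprime with local units, and let $x$ be an idempotent with $xAx$ prime.*

*(a) If $I$ is an ideal with $xIx\ne0$, then $I^\perp\subseteq(AxA)^\perp$. If $0\neq I\subseteq AxA$, then $I^\perp=(AxA)^\perp$.*

*(b) If $(AxA)^\perp=0$, then $A$ is prime. If in addition $xAx$ is primitive, so is $A$.*

*Proof.* If an ideal $J$ has $xJx=0$, then $(Jx)^2=0$. Hence $Jx=0$ and $J\subseteq(AxA)^\perp$.

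(a) We have $(xIx)(xI^\perp x)=0$, so this observation applies to $J=I^\perp$. If $0\ne I\subseteq AxA$, then $xIx\neq0$, since otherwise $I^2=0$.

(b) Every nonzero ideal $J$ has $xJx\neq0$, so $A$ is prime. If $M$ is a simple $A$-module with $xM$ faithful over $xAx$, then $x\operatorname{ann}(M)x=0$, so $M$ is faithful. ∎

The next lemma uses the classical device of a homotope, that is, the product $a\circ b=a\tau b$.

**Lemma 2.2.** *Let $A$ be a unital algebra, $\tau\in L$, and $\theta:L\to A$ a linear surjection with $\theta(a\tau b)=\theta(a)\theta(b)$ for all $a,b$. Then $A$ is a corner of a quotient of $L$.*

*Proof.* Choose $c$ with $\theta(c)=1$. Put $\varepsilon=\tau c$, $\psi(a)=\theta(ca)$ and $P=\{a:\theta(LaL)=0\}$. Then $P$ is an ideal, and $\psi$ is onto because $\psi(\tau b)=\theta(b)$. Moreover,

$$\theta(a\varepsilon b)=\theta(a)\psi(b),\qquad \psi(a\varepsilon b)=\psi(a)\psi(b),\qquad\psi(\varepsilon b)=\psi(b).$$

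It follows that $\varepsilon^2-\varepsilon\in P$ and $\theta(a\varepsilon d\varepsilon b)=\theta(a)\psi(d)\psi(b)$. So $\varepsilon d\varepsilon\in P$ if and only if $\psi(d)=0$. Hence $\varepsilon d\varepsilon+P\mapsto\psi(d)$ is a linear bijection $\varepsilon(L/P)\varepsilon\to A$. It is multiplicative by the second identity. ∎

**Lemma 2.3.** *Let $F$ be a unital free algebra with distinct free generators $\alpha,\beta$, and let $A$ be unital of countable dimension. There is a linear map $\theta_0:F\to A$ that maps the augmentation ideal onto $A$ and satisfies $\theta_0(a\alpha\beta b)=\theta_0(a)\theta_0(b)$. Free algebras and free group algebras of rank at least $2$ are universal.*

*Proof.* Each monomial is uniquely $m_0(\alpha\beta)m_1\cdots(\alpha\beta)m_n$, where the $m_i$ are possibly empty and do not contain $\alpha\beta$. Choose a map $\lambda$ from the monomials not containing $\alpha\beta$ to $A$, such that the $\lambda(\alpha^i)$ with $i\geq1$ span $A$. Send the displayed monomial to $\lambda(m_0)\cdots\lambda(m_n)$. This defines $\theta_0$, and $F$ is universal by Lemma 2.2.

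In $M_7(K\langle\alpha,\beta\rangle)$ put $N=E_{12}+E_{23}+\alpha E_{45}+\beta E_{67}$. Since $N^2=E_{13}$, the unit $1+N$ and the cyclic permutation matrix generate this algebra. It is therefore a quotient of every free group algebra of rank at least $2$, and it has the universal corner $K\langle\alpha,\beta\rangle$. ∎

## 3. Connectors

Let $L$ be $L_K(E,w)$ or $L_K(E,C)$, with special edges fixed. A *connector* is a nontrivial normal word $t$ such that:

- (i) no forbidden word ends with the first letter of $t$ or begins with its last letter;
- (ii) the last letter of $t$ occurs only once in $t$.

Condition (i) is the "lr-normality" of [HP]. The choice connectors of [Lo] are a related notion. By (ii), distinct occurrences of $t$ in a word never overlap.

Let $t$ run from $y$ to $x$. Call $t$ *ample* if at least two normal words from $x$ to $y$ do not contain $t$.

**Proposition 3.1.** *Let $t$ be a connector from $y$ to $x$.*

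*(a) If $0\ne a\in Ly$ and $0\ne b\in xL$, then $atb\ne0$. The ideal $LtL$ contains no vertex.*

*(b) The left ideal $S=xLt$ of $xLx$ is a free algebra without identity. Its free generators are the words $pt$, where $p$ is a normal word from $x$ to $y$ not containing $t$.*

*(c) $xLx$ is prime and semiprimitive.*

*(d) If $t$ is ample, then $xLx$ is primitive and $L$ is universal.*

*Proof.* (a) By (i), the word $ptq$ is normal whenever $p,q$ are normal and the product is composable. So $LtL$ is spanned by normal words containing $t$. Choose $p,q$ of maximal length in the supports of $a,b$. No other pair from these supports gives the word $ptq$, so its coefficient in $atb$ is nonzero.

(b) A basis of $S$ consists of the normal words that start at $x$ and end with $t$. Cutting after each occurrence of $t$ factors such a word uniquely as $(p_1t)\cdots(p_nt)$, with no $p_i$ containing $t$. Conversely, every such product is normal.

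(c) Put $R=xLx$. The proof of (a) uses only (i), which also holds for $t^*$. Hence $at^*t\ne0$ for $0\ne a\in R$. As $t^*t\in S$, we obtain

$$0\ne IS\subseteq I\cap S\quad\text{for every nonzero ideal } I\text{ of }R.\tag{2}$$

Since $S$ is a domain, $R$ is prime. If $0\ne s\in J(R)\cap S$, then $b+s=bs$ for some $b\in R$. Then $b=bs-s\in S$, and comparing degrees in $S$ gives a contradiction. So $J(R)=0$ by (2).

(d) The algebra $S$ is a nonzero ideal of a unital free algebra of rank at least $2$. Hence it has a faithful simple left module $M$. Consider the left $R$-module $N=S\otimes_SM$ and the surjection $\mu:N\to M$, $s\otimes m\mapsto sm$. For $s\in S$ and $n\in N$ we have $sn=s\otimes\mu(n)$.

The submodule $N_0=\{n:\mu(Rn)=0\}$ is proper. If $n\notin N_0$, choose $r\in R$ with $m=\mu(rn)\ne0$. Then

$$Rn\supseteq Srn=S\otimes m\supseteq S\otimes Sm=N.$$

So $N/N_0$ is simple. Its annihilator $I$ satisfies $(IS)M=\mu(IN)=0$. Thus $IS=0$, and $I=0$ by (2). Hence $R$ is primitive.

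Finally, let $A$ be unital of countable dimension. Take distinct free generators $\alpha,\beta$ of $S$ and the surjection $\theta_0:S\to A$ of Lemma 2.3. Define $\theta(a)=\theta_0(xat)$ for $a\in L$, and put $\tau=t\alpha\beta$. Then $\theta$ is onto, and

$$\theta(a\tau b)=\theta_0\big((xat)\,\alpha\beta\,(xbt)\big)=\theta(a)\theta(b).$$

Lemma 2.2 applies. ∎

## 4. Separated graphs: proof of Theorem B

Consider the undirected graph on $E^0$ formed by the edges that constitute one-element colours. Choose a maximal spanning forest $T$ in it, and contract each tree of $T$ to a point. The remaining edges and colours form a reduced separated graph $(\bar E,\bar C)$.

**Lemma 4.1.** *The algebra $\bar L=L_K(\bar E,\bar C)$ is a full corner of $L=L_K(E,C)$, and every vertex of $E$ is equivalent, as an idempotent, to a vertex of this corner.*

*Proof.* Choose a root in each tree and identify $\bar E^0$ with the set of roots. Let $\bar v$ be the root of the tree containing $v$, and let $\gamma_v$ be the geodesic word in $T$ from $\bar v$ to $v$. Then $\gamma_v\gamma_v^*=\bar v$ and $\gamma_v^*\gamma_v=v$. So $e\mapsto\gamma_{s(e)}e\gamma_{r(e)}^*$ defines a $*$-homomorphism $\varphi:\bar L\to L$ fixing the roots.

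Let $M$ be the algebra of finitely supported $E^0\times E^0$ matrices with $(u,v)$-entry in $\bar u\bar L\bar v$. The homomorphism $M\to L$, $aE_{uv}\mapsto\gamma_u^*\varphi(a)\gamma_v$, has an inverse. This inverse sends $v$ to $\bar vE_{vv}$, an edge $e\notin T$ to $eE_{s(e)r(e)}$, and an edge $e\in T$ to $\overline{s(e)}E_{s(e)r(e)}$. ∎

We may therefore assume for the rest of this section that $(E,C)$ is reduced. Call an edge *branching* if its colour has at least two elements. Every edge that is not a loop is branching.

Let $H$ be the set of vertices reachable from a fork; it may be empty. Let $U$ consist of $H$ and all vertices whose only outgoing edge is a loop. Both sets are hereditary.

Let $V$ be $H$ or $U$. A word can leave $V$ only by a ghost letter. In a normal word, a ghost letter can be followed by a real letter only at a fork. Hence:

> $(\ast)$ Once a normal word leaves $V$, it continues by ghost letters and never returns.

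In particular, normal words between vertices of $V$ lie in $E_V$.

**Lemma 4.2.** *Every nonzero ideal $I$ contains a vertex or has $I\cap ULU\ne0$.*

*Proof.* Let $G$ be the ordinary graph obtained from $E$ by deleting the edges with source in $U$. By the normal form, $L_K(G)\subseteq L$. Every cycle of $G$ has an exit, since a cycle without one would be a single loop at a vertex of $U$.

Let $\mathcal F$ be the set of paths in $G$ ending in $U$. As $U$ consists of sinks of $G$, we have $p^*q=\delta_{pq}r(p)$ for $p,q\in\mathcal F$, and $UL_K(G)U=\operatorname{span}U$. By $(\ast)$ and its mirror image, each $a\in L$ can be written as

$$a=a_0+\sum_{p,q\in\mathcal F}p\,a_{pq}\,q^*.$$

Here $a_0\in L_K(G)$, and $a_{pq}$ is a combination of nontrivial normal words from $r(p)$ to $r(q)$.

Suppose $I\cap ULU=0$ and $a\in I$. Then $0=p^*aq=p^*a_0q+a_{pq}$ with $p^*a_0q\in\operatorname{span}U$, so all $a_{pq}$ vanish. Thus $I$ is a nonzero ideal of $L_K(G)$, and it contains a vertex. ∎

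For an edge $g$, put $\hat g=gg^*$ if $g$ is branching and $\hat g=g$ otherwise. This is a closed word at $s(g)$. Whenever we use $\hat g$ with $g$ branching, we take $g$ to be non-special, so that $\hat g$ is normal.

Call a vertex *inner* if it is the range of a branching edge with source in $H$. Every vertex of $H$ is inner or a fork.

**Lemma 4.3.** *Let $e$ be branching with $s(e)\in H$. For a suitable choice of special edges, there is a connector $t_e$ from $r(e)$ to $r(e)$ with last letter $e$.*

*Proof.* Let $p$ be a shortest path from a fork to $s(e)$, followed by $e$. The edges of $p$ are branching and have distinct sources, and only the first of these sources is a fork. Choose an edge $g$ at this fork whose colour differs from that of the first edge of $p$. Make the edges of $p$ non-special, and put $t_e=p^*\hat gp$. ∎

So for an inner vertex $x$, Proposition 3.1 shows that $xLx$ is prime and semiprimitive, and that

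$$aLb\ne0\quad\text{whenever }0\ne a\in Lx\text{ and }0\ne b\in xL.\tag{3}$$

These conclusions do not depend on the choice of special edges.

**Proposition 4.4.** *Every nonzero ideal $I$ contains a vertex, or has $xIx\ne0$ for a vertex $x$ such that $xLx$ is prime and semiprimitive.*

*Proof.* Call $x\in U$ *solitary* if it is not inner and emits no branching edge. The edges of $E_U$ incident with such an $x$ are non-branching loops. Hence $xLU=xLx$ is a free group algebra, which is prime and semiprimitive.

By Lemma 4.2 we may take $0\ne a\in I\cap uLv$ with $u,v\in U$. Suppose $v$ has a colour $X$ with $|X|\ge2$, so that $v\in H$. We claim that $ae\ne0$ for some $e\in X$.

If $X$ is finite, this follows from $a=\sum_{e\in X} aee^*$. If $X$ is infinite, write $a=a'+\sum_{f\in X}a_ff^*$. Here $a_f\in Lr(f)$ is zero for almost all $f$, and no normal word in $a'$ ends with a letter $f^*$, $f\in X$. Then $ae=a'e+a_e$. If $a'\neq0$, choose $e$ with $a_e=0$; then $a'e\ne0$ by the normal form. If $a'=0$, choose $e$ with $a_e\ne0$. This proves the claim.

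By the claim and its mirror image, we may assume that each of $u,v$ is inner or solitary. If $u=v$, we are done. Otherwise both are inner, because $uLv\neq0$. Then $0\ne aLa^*\subseteq uIu$ by (3). ∎

**Proof of Theorem B(1) and (2).** The radical $J(L)$ contains no vertex, and $xJ(L)x=J(xLx)$. So $J(L)=0$ by Proposition 4.4. In particular, $L$ is semiprime.

Suppose $I^\perp\ne0$. By Proposition 4.4, either $I^\perp$ contains a vertex, or $xI^\perp x\ne0$ with $xLx$ prime. In the second case Lemma 2.1(a) gives $I\subseteq I^{\perp\perp}\subseteq(LxL)^\perp$, so $x\in I^\perp$.

If $L$ is not prime, choose $I\neq0$ with $I^\perp\ne0$, and a vertex $v\in I^\perp$. Then $(LvL)^\perp\supseteq I$ contains a vertex $u$, and $uLv=0$. The converse is clear. ∎

**Lemma 4.5.** *Suppose a component of $E_H$ has a branching edge and is not isomorphic to $D$. Then, for some choice of special edges, there is an ample connector from an inner vertex to itself.*

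*Proof.* By the proof of Lemma 4.3, the component contains a fork $z$ with a colour $X$ of size at least $2$. Choose another colour $Y\in C_z$, a non-special edge $e\in X$, and $g\in Y$. Then $t=e^*\hat ge$ is a connector at the inner vertex $x=r(e)$.

Suppose that no such connector is ample, for any of these choices. The trivial word $x$ is then the only closed normal word at $x$ that avoids $t$. Cutting at the occurrences of $t$ shows that *every closed normal word at $x$ is a power of $t$*. We use this repeatedly.

1. Every colour at $z$ has size at least $2$. Indeed, if $Y=\{g\}$, then $e^*g^*e$ is not a power of $t$.

2. We have $C_z=\{X,Y\}$ and $|Y|=2$. Otherwise there is an edge $h\notin X\cup\{g\}$ at $z$ that can also be made non-special, and $e^*hh^*e$ is not a power of $t$. By symmetry $|X|=2$, and any of the four edges at $z$ can play the role of $e$.

3. The vertex $x$ is a sink. If $x=z$, the closed word $e$ is not a power of $t$. If $x\ne z$ emits an edge $h$, then $\hat h$ is not a power of $t$.

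4. The vertex $x$ receives no edge $h\ne e$ of $E_H$. Such an $h$ is branching by step 3. Let $p$ be the path ending in $h$ from Lemma 4.3. If $p$ starts at $z$, then $e^*p$ or $e^*\hat gp$ is normal. If not, $t_h$ involves no edge at $z$, so it can be made normal while keeping $e,g$ non-special. In both cases we obtain a closed normal word at $x$ with last letter $h$, which is impossible.

5. The vertex $z$ receives no edge $h$ of $E_H$. By step 3, all edges at $z$ end at sinks. So $h$ would be branching, and $t_h$ would involve no edge with source $z$. Then $e^*t_he$ would be normal and not a power of $t$.

Thus the component is $D$, a contradiction. ∎

**Proof of Theorem B(3).** If $L$ is prime, any two vertices are joined by a normal word. By $(\ast)$, $E_H$ is connected and every vertex has a path to $H$.

Conversely, assume these two conditions. Suppose first that $E_H$ has no branching edge. Then $H=\{x\}$ and $xLx$ is a free group algebra of rank at least $2$. No vertex lies in $(LxL)^\perp$, so this ideal is zero by part (2). By Lemma 2.1(b), $L$ is primitive.

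Now suppose $E_H$ has a branching edge. Then every vertex of $H$ is inner or emits a branching edge. By (3), the relation $x\sim y\iff xLy\ne0$ is an equivalence relation on inner vertices. Let $e,f$ be branching edges with the same source $z\in H$.

- If $z$ is inner, then $r(e)\sim z\sim r(f)$.
- If $z$ is a fork, then $e^*f$ or a suitable $e^*\hat gf$ is normal, so $r(e)\sim r(f)$.

By connectedness, all inner vertices are equivalent. Every vertex $u$ has a path to an inner vertex, so $uLx\ne0$ for every inner $x$, again by (3). Part (2) gives $(LxL)^\perp=0$, and $L$ is prime by Lemma 2.1(b). If $E_H\not\cong D$, then $L$ is primitive by Lemma 4.5, Proposition 3.1(d) and Lemma 2.1(b).

If $E_H\cong D$, let $e,g$ be its two non-special edges and put $x=r(e)$. The closed normal words at $x$ are the powers of $t=e^*gg^*e$. So $xLx=K[t]$ is not primitive, and neither is $L$. This proves (a) and (b).

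For (c), a component of $E_H$ without branching edges gives a corner that is a free group algebra of rank at least $2$. This corner is not simple, and it is universal by Lemma 2.3. A component with a branching edge gives a connector, so $L$ is not simple by Proposition 3.1(a). If that component is not $D$, then $L$ is universal by Lemma 4.5 and Proposition 3.1(d). ∎

## 5. Every weighted algebra is a full corner

Let $(E,w)$ be a weighted graph and $L=L_K(E,w)$. We build a separated graph $\Gamma$, starting from the vertex set $E^0$ with no edges.

For each non-sink $v$ of $E$, let $w_1<\dots<w_k$ be the distinct weights at $v$, and put $w_0=0$. Set

$$I_i=\{w_{i-1}+1,\dots,w_i\},\qquad J_i=\{e\in s^{-1}(v):w(e)=w_i\}.$$

Add vertices $z_1,\dots,z_k,q_1,\dots,q_{k-1}$. Let $z_i$ emit the two colours

$$X_i=\{a_j:j\in I_i\}\cup\{b_i\},\qquad Y_i=\{c_e:e\in J_i\}\cup\{d_i\},$$

where $b_1$ and $d_k$ are omitted. The ranges are

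$$r(a_j)=v,\qquad r(b_i)=q_{i-1},\qquad r(c_e)=r(e),\qquad r(d_i)=q_i.$$

All these new symbols depend on $v$. Put $\Lambda=L_K(\Gamma)$.

For $k=1$ this is the construction of Ara [A], which extends that of [AG] for the Leavitt algebras. The vertices $q_i$ are suggested by Preusser's presentation of the $\mathcal V$-monoid [P3].

**Proposition 5.1.** *$L\cong E^0\Lambda E^0$. The vertices added for $v$ lie in $\Lambda v\Lambda$, so this corner is full.*

*Proof.* Put $\pi_{ii}=z_i$ and $\pi_{il}=(d_ib_{i+1}^*)\cdots(d_{l-1}b_l^*)$ for $i<l$. For $j\in I_i$ and $e\in J_l$, we have $j\le w(e)$ exactly when $i\le l$. In that case define

$$\varphi(e_j)=a_j^*\pi_{il}c_e,\qquad\varphi(e_j^*)=\varphi(e_j)^*.$$

Let $\varphi$ fix the vertices. In $\Lambda$ we have

$$\sum_{e\in J_l}c_ec_e^*=z_l-\pi_{l,l+1}\pi_{l,l+1}^*,\qquad\sum_{j\in I_i}a_ja_j^*=z_i-\pi_{i-1,i}^*\pi_{i-1,i},$$

with the convention $\pi_{01}=\pi_{k,k+1}=0$. So the sums in (1) telescope. For $j\in I_i$, $j'\in I_{i'}$ with $i\le i'$, and for $e\in J_l$, $f\in J_{l'}$ with $l\le l'$, we get

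$$\sum_{s(g)=v}\varphi(g_j)\varphi(g_{j'})^*=a_j^*\pi_{ii'}a_{j'}=\delta_{jj'}v,$$

$$\sum_n\varphi(e_n)^*\varphi(f_n)=c_e^*\pi_{ll'}c_f=\delta_{ef}r(e).$$

The remaining cases follow by applying $*$. So $\varphi$ defines a homomorphism $L\to E^0\Lambda E^0$.

In $\Gamma$, take as special edges $a_1$, all $b_i$, all $d_i$, and $c_e$ for the special edge $e$ at $v$. A normal word must change colour at $z_i$ and cannot turn back at $q_i$. Hence the nontrivial normal words with both endpoints, but no intermediate vertex, in $E^0$ are exactly the words $\varphi(e_j)$ and $\varphi(e_j^*)$.

A composable product of two such words fails to be normal exactly when the junction is $a_1a_1^*$, or is $c_ec_e^*$ with $e$ special. These junctions correspond precisely to the forbidden words of $L$. Thus $\varphi$ maps the normal basis of $L$ bijectively onto that of $E^0\Lambda E^0$.

The last assertion follows by induction on $i$ from

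$$z_i=\sum_{j\in I_i}a_jva_j^*+b_iq_{i-1}b_i^*,\qquad q_i=d_i^*z_id_i,$$

where the term with $b_i$ is absent for $i=1$. ∎

**Corollary 5.2.** *$L$ is semiprimitive. If every vertex has a path to $W$, then $(LWL)^\perp=0$.*

*Proof.* The first statement follows from Proposition 5.1 and Theorem B(1).

For the second, put $I=\Lambda W\Lambda$. No vertex of $E$ annihilates $I$, by hypothesis. If $w(v)>1$, the vertices added for $v$ lie in $I$. If $w(v)=1$, the only added vertex is $z_1$, which is equivalent to $v$ via $a_1$. So $I^\perp$ contains no vertex of $\Gamma$, and $I^\perp=0$ by Theorem B(2). If $a\in L$ satisfies $aLW=0$, then $a\Lambda W=aLW=0$, so $a=0$. ∎

## 6. Proof of Theorem A

Part (1) is contained in Corollary 5.2.

Let $Z$ be the set of ranges of heavy edges. An edge is heavy exactly when it is weighted or has its source in $Z$. This gives the following fact.

> $(\dagger)$ If $e$ is heavy and $s(e)$ is not critical, then $e$ is the only edge of maximal weight $m$ at $s(e)$. So $e$ is special and $s(e)=e_me_m^*$.

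Indeed, if $e$ is weighted, the other edges at $s(e)$ have weight $1$. If $e$ is not weighted, then $s(e)\in Z$, so $s(e)$ emits no other edge.

**Lemma 6.1.** *For every critical vertex $v$, there is an ample connector ending at a vertex $x$ that has a path to $v$.*

*Proof.* Every heavy edge is the last edge of a path $gp$, where $g$ is weighted and $p$ is a possibly trivial path of edges of weight $1$. We regard $p$ as a word by giving its edges the subscript $1$. The words below are essentially the lr-normal words of [HP].

Suppose $v$ emits two heavy edges. One of them is not special; let it be the last edge of $gp$. Then $t=p^*g_2^*$ is a connector. The words $g_1p$ and $g_2p$ show that it is ample.

Suppose $v$ receives two heavy edges, the last edges of $gp$ and $hq$. Since these edges differ, $t=h_2qp^*g_2^*$ is normal, and it is a connector. The normal words $g_ipq^*h_1^*$ for $i=1,2$ do not contain the letter $g_2^*$, so $t$ is ample.

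In both cases $x=s(g)$. ∎

### Part (2)

If there is a critical vertex, then $L$ is universal by Lemma 6.1 and Proposition 3.1(d).

Suppose there is none. Condition (LPA) of [P1] consists of four requirements.

1. Each vertex emits at most one weighted edge.
2. Each vertex of $Z$ emits at most one edge.
3. If the ranges of two weighted edges have paths to a common vertex, then the two edges lie on a common path.
4. Every cycle reachable from the range of a weighted edge contains that edge.

The first two are immediate. The heavy edges form a graph with all in-degrees and out-degrees at most $1$, that is, a disjoint union of oriented lines and cycles. A path beginning with a weighted edge stays in one component of this graph. This gives the last two requirements.

### Part (3)

The implication (b)⇒(a) holds for all rings.

**(c)⇒(b).** We claim that every $v\in B$ lies in $LxL$ for some vertex $x$ with $xLx$ primitive.

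Membership in an ideal passes from $s(e)$ to $r(e)$, because $r(e)=\sum_ie_i^*s(e)e_i$. So the claim holds for critical vertices, by Lemma 6.1 and Proposition 3.1(d), and it passes forwards along edges. It also passes backwards along a heavy edge $e$: either $s(e)$ is critical, or $s(e)=e_m\,r(e)\,e_m^*$ by $(\dagger)$. This proves the claim.

Since $B=W$, the two ends of any edge of $E_W$ lie in one such ideal $LxL$. By Lemma 2.1(a), the ideals generated by the two ends both have annihilator $(LxL)^\perp$. As $E_W$ is connected, all the ideals $LvL$ with $v\in W$ have the same annihilator. Hence, for some $x$ with $xLx$ primitive,

$$(LxL)^\perp=(LWL)^\perp=0,$$

where the last equality is Corollary 5.2. So $L$ is primitive by Lemma 2.1(b).

**(a)⇒(c).** The set $B$ is hereditary, and a heavy edge has both ends or neither end in $B$. Call a letter *outward* if it ends outside $B$ and is either a real letter of a heavy edge, or the ghost letter $f_1^*$ of a non-heavy edge $f$.

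*Claim. In a normal word starting in $B$, the first letter ending outside $B$ and all later letters are outward.*

The first such letter is outward by the two properties of $B$ just stated. Now let $\lambda\mu$ be a normal word of length $2$, with $\lambda$ outward and ending at $u$.

Suppose $\mu=f_j$ is real. If $\lambda$ is real, then $u\in Z$. If $\lambda$ is a ghost letter, normality forces $j\ge2$. In both cases $f$ is heavy, so $r(f)\notin B$ and $\mu$ is outward.

Suppose $\mu=f_j^*$. Then $s(f)\notin B$, since $B$ is hereditary. Assume that $f$ is heavy. Then $u\in Z$, so $u$ emits only heavy edges, and therefore $\lambda=e_i$ with $e$ heavy. As $u$ is not critical, $e=f$. By $(\dagger)$, $f$ is special, so $\lambda\mu$ is forbidden. Hence $f$ is not heavy, and $\mu$ is outward. This proves the claim.

Now let $L$ be prime, so that any two vertices are joined by a normal word. By the claim, normal words between vertices of $B$ stay in $B$. Hence $E_B$ is connected.

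Suppose some heavy edge lies outside $B$. Let $Q$ be the vertex set of its component in the graph formed by the heavy edges. Then $Q\cap B=\emptyset$. In a normal word from $B$ to $Q$, the first letter ending in $Q$ cannot belong to a heavy edge. So it is $f_1^*$ with $f$ non-heavy, and $u=s(f)\in Q\setminus Z$. Since $u$ receives no heavy edge, it emits a heavy edge $e$.

Since $u\notin Z$, every normal word from $B$ to $u$ ends with a letter $h_1^*$, where $h$ is non-heavy and $s(h)=u$. Then $w(h)=1$ and $h\ne e$, so (1) gives $h_1^*e_1=0$. Thus $vLe_1=0$ for $v\in B$, which contradicts primeness.

So every heavy edge lies in $B$, and therefore $B=W$. All outward letters are then ghost letters. For $u\notin B$, the part of a normal word from $B$ to $u$ after its last visit to $B$ is thus the reverse of a path from $u$ to $W$. ∎

## 7. Consequences

**Corollary 7.1.** *$L_K(E,w)$ is primitive and universal for every LV-graph, and for every one-vertex graph with at least two loops of which at least one is weighted. In particular, this holds for Leavitt's algebras $L_K(m,n)$ with $2\le m\le n$.*

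*Proof.* In these cases every non-sink is critical and $B=W=E^0$. ∎

**Corollary 7.2.** *If $(E,w)$ fails Condition (LPA), then $L_K(E,w)$ has at least $|K|^{\aleph_0}$ primitive ideals. It is not Morita equivalent to any ordinary Leavitt path algebra.*

*Proof.* By Theorem A(2), the algebra is universal. One of its quotients has the corner $K[x_1,x_2,\dots]$, which gives the first statement.

The ideal lattice of an ordinary Leavitt path algebra is distributive [R]. Distributivity passes to Morita equivalent rings, to quotients and to corners. It fails for $K[x,y]/(x,y)^2$. ∎

The paper [HP] defines $L_R(E,w)$ over any unital ring $R$, with the same basis. The next corollary contains its theorems that LV-algebras over domains are prime and semiprimitive.

**Corollary 7.3.** *Primeness of $L_K(E,w)$ does not depend on the field $K$. The ring $L_R(E,w)$ is prime if and only if both $R$ and $L_K(E,w)$ are prime. If $R$ is a domain, there is a critical vertex, and condition (c) of Theorem A holds, then $L_R(E,w)$ is also semiprimitive.*

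*Proof.* By Proposition 5.1 and Theorem B(2), $L_K(E,w)$ is prime exactly when any two vertices of $\Gamma$ are joined by a normal word. This condition does not involve $K$.

Suppose $R$ and $L_K$ are prime. Let $k$ be the extended centroid of $R$ and let $R'=Rk$ be its central closure, so that $L_{R'}=R'\otimes_kL_k$. For $k$-independent $r_1,\dots,r_n\in R'$, there are $s_j,s_j'\in R$ such that $\sum_js_jr_is_j'$ is nonzero for $i=1$ and zero for $i>1$ [BMM, Theorem 2.3.3]. So every nonzero ideal of $L_{R'}$ contains a nonzero pure tensor, and $L_{R'}$ is prime. Since $L_{R'}=kL_R$ with $k$ central, $L_R$ is prime.

Conversely, suppose $L_R$ is prime. Then $R$ is prime. Let $k_0$ be the prime field of the same characteristic. If $L_{k_0}$ were not prime, clearing denominators would give nonzero $a,b$ with coefficients in $\mathbb Z1_R$ such that $amb=0$ for all words $m$. Then $aL_Rb=0$, a contradiction.

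For the last statement, $L_R$ is prime by the above. Take a connector ending at a vertex $x$, using Lemma 6.1. The proofs of Proposition 3.1(a)–(c) hold verbatim over a domain. So $xJ(L_R)x=0$, and primeness gives $J(L_R)=0$. ∎

**Example 7.4.** The condition $B=W$ cannot be omitted. Take an edge $e:u\to x$ of weight $2$, an edge $f:u\to v$ of weight $1$, and two loops of weight $2$ at $v$. Then $W=\{u,v,x\}$ and $E_W$ is connected, but $B=\{v\}$. Any two vertices are joined by a normal word, as $e_1$, $f_1$ and $f_1^*e_2$ show. Nevertheless $vLe_1=0$, so $L$ is not prime. Thus the criterion in Theorem B(2) must be applied to $\Gamma$ and not to $E$ itself.
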